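\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Noncollapsed almost nonnegative Ricci curvature]{Topology of Noncollapsed Spaces with Almost Nonnegative Ricci or Bakry-Emery Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to finite covers and products with spheres, which closed manifolds admit almost nonnegative Ricci curvature with bounded diameter and volume bounded below. They are exactly those that receive a map from a torus which is injective on $\pi_1$, has image of finite index, and kills the rational Pontryagin classes. Thus Yun's theorem that the fundamental group is almost abelian is the only stable obstruction in rank at most two, and there is a further one in higher rank. For the Bakry-Emery Ricci tensor with bounded potential, our construction needs no sphere factor. It shows that Colding's torus theorem and the Cheeger-Colding stability theorem fail in that setting in every dimension at least five.
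\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$ with a smooth potential $f$ defines a smooth metric measure space $(M,g,e^{-f}d\mathrm{vol}_g)$. Its Bakry-Emery Ricci tensors are
$$\Ric_f=\Ric+\Hess f,\qquad \Ric_f^q=\Ric_f-\tfrac1q\,df\otimes df .$$
Let $\cB$ be the class of closed connected manifolds $M$ for which there are constants $K,v>0$ and a sequence $(g_i,f_i)$ on $M$ with
\begin{equation}\label{class}
\Ric_{f_i}\ge -1/i,\qquad \diam(M,g_i)\le 1,\qquad \vol_{f_i}(M)\ge v,\qquad |f_i|\le K .
\end{equation}
Let $\cA\subset\cB$ consist of those $M$ for which one can take $f_i=0$.

By the Cheeger-Gromoll theorem \cite{CG}, a closed manifold with $\Ric\ge0$ is finitely covered by the product of a torus and a simply connected manifold. One would like to know how much of this survives in $\cA$ and $\cB$. For $M\in\cA$, Wei \cite{Wei} proved that $\pi_1(M)$ has polynomial growth, and Yun \cite{Yun} proved that it is almost abelian. Jaramillo \cite{Jar} established the Almost Splitting Theorem for bounded potentials and extended both results to $\cB$.

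Beyond the fundamental group, almost nonnegative Ricci curvature and $b_1=n$ force $M$ to be a torus \cite{Col,CC1}. There are fibration theorems under additional curvature or regularity assumptions; see \cite{HHWZ,Wang} for recent ones. Anderson \cite{And2} showed that almost nonnegative Ricci curvature alone does not give a fibration.

Our main result identifies every restriction on $\cA$ that is insensitive to finite covers and to products with spheres.

\begin{thm}\label{Main}
For a closed connected manifold $M^n$ the following are equivalent.
\begin{enumerate}
\item $M'\times P\in\cA$ for some finite cover $M'$ of $M$ and some product $P$ of spheres of dimension at least two.
\item For some $k\ge0$ there is a map $\Theta:T^k\to M$ such that $\Theta_*$ maps $\pi_1(T^k)$ isomorphically onto a subgroup of finite index, and $\Theta^*p_j(M)=0$ in $H^{4j}(T^k;\mathbb Q)$ for all $j\ge1$.
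\end{enumerate}
If \textup{(2)} holds, one may take $P=S^{k+5}\times S^q$ for any large $q$. If also $n\ge\max\{2k+1,k+5\}$, one may take $P=S^q$.
\end{thm}

The two implications come from an obstruction and a construction.

\begin{thm}\label{Obstruction}
If $M\in\cA$, then there is a map $\Theta:T^k\to M$ which is injective on $\pi_1$ with image of finite index, and for which $\Theta^*TM$ is trivial.
\end{thm}

\begin{thm}\label{Construction}
Let $M^n$ be a closed connected manifold containing an embedded $T^k\times D^m$, where $m=n-k\ge5$. Suppose that the inclusion induces an isomorphism on $\pi_1$. Then $M\times S^q\in\cA$ for all sufficiently large $q$.
\end{thm}

Nothing is assumed about the higher topology of $M$. For instance, Theorem \ref{Construction} applies to $(T^k\times S^m)\#Q$ for every closed simply connected $Q$. Theorem \ref{Main} also tells us exactly when Yun's theorem has a converse.

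\begin{cor}\label{Rank}
If $\pi_1(M)$ contains $\Z^k$ with finite index and $k\le2$, then $M$ satisfies the conditions of Theorem \ref{Main}. For every $k\ge3$ there is a closed manifold with fundamental group $\Z^k$ which does not.
\end{cor}

With a bounded potential no sphere factor is needed, and the limit can be made smooth. For $M$ as in Theorem \ref{Construction} and a closed connected manifold $Y^m$, put
$$W=M\setminus(T^k\times \operatorname{int}D^m),\qquad M_Y=W\cup_{T^k\times S^{m-1}}\big(T^k\times(Y\setminus\operatorname{int}D^m)\big).$$

\begin{thm}\label{Weighted}
Suppose that $Y$ has $\Ric\ge0$ and contains a flat ball. Then $M_Y$ carries a sequence $(g_i,f_i)$ with $\Ric_{f_i}\ge-1/i$ and $\sup_i\|f_i\|_\infty<\infty$ such that $(M_Y,g_i)\to T^k\times Y$ in the Gromov-Hausdorff sense and $\vol_{f_i}(M_Y)\to\vol(T^k\times Y)$. In particular, $M=M_{S^m}$ belongs to $\cB$.
\end{thm}

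\begin{cor}\label{Torus}
Let $Q^n$ be closed and simply connected, with $n\ge5$. Then $T^n\#Q\in\cB$, by a sequence that converges to a flat $n$-torus. For $Q=S^2\times S^{n-2}$ this manifold does not satisfy the conditions of Theorem \ref{Main}.
\end{cor}

So the results of \cite{Jar} on the fundamental group are not accompanied by a torus theorem, or by the topological stability theorem of \cite{CC1}. The classes $\cA$ and $\cB$ differ even after passing to finite covers and products with spheres.

Our construction builds on earlier work. Reiser and Tripaldi \cite{RT} proved surgery theorems for $\Ric_f>0$ under geometric hypotheses on the surgery sphere. Li \cite{Li} obtained $\Ric_f>0$ on homotopy spheres by combining an increasing path of metrics, a convex potential and a slowly closing cap. Those ideas reappear in Lemmas \ref{Collar} and \ref{Shrink}. Trading the potential for a warped sphere is due to Lott \cite{Lott}, and Hupp, Naber and Wang \cite{HNW} used a warped sphere to insert topology at small scales.

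Two further ingredients are needed here. The first is a way of attaching handles to a convex boundary, with no geometric hypothesis on the attaching spheres and with uniform estimates. The second is a handle decomposition of $W$ whose local complexity stays bounded as the torus is stretched. Together they let us compress all of $W$ into a thin tube around a torus of fixed size, so that the volume does not collapse.

\vspace{2mm}
\noindent{\bf Remark.} The constants $q$, $v$ and $K$ depend on $M$. The sphere factors in Theorem \ref{Main} cannot be omitted, because almost nonnegative Ricci curvature bounds the $\hat A$-genus of a spin manifold \cite{Gal}. We do not obtain a full classification of $\cB$.

\vspace{2mm}
Section 2 proves Theorem \ref{Obstruction}. Section 3 develops the handle attachment, and Section 4 the decomposition of $W$. The remaining results are proved in Sections 5 and 6.

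\section{Tori in Noncollapsed Manifolds}

A harmonic map $u:B(p,2r)\to\R^n$ is \emph{$\delta$-splitting} if $|\nabla u_a|\le1+\delta$, the average of $|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|$ is at most $\delta$, and the average of $r^2|\Hess u_a|^2$ is at most $\delta^2$. We use the following result of Cheeger, Jiang and Naber \cite[Theorem 7.10]{CJN}.

\begin{prop}\label{Reif}{\bf (Canonical Reifenberg Theorem)}
There is $\delta=\delta(n)>0$ with the following property. Suppose that $\Ric\ge-\delta r^{-2}$ on $M^n$, that $B(p,4r)$ is $\delta r$-Gromov-Hausdorff close to a ball of the same radius in $\R^n$, and that $u:B(p,2r)\to\R^n$ is $\delta$-splitting. Then on $B(p,r)$ the differential $du$ is invertible, and
$$d(x,y)^2/(4r)\le|u(x)-u(y)|\le2d(x,y).$$
\end{prop}

In particular, if $x\in B(p,r/2)$ and $s/r$ is small, then $B(x,s)$ is contractible in $B(x,4\sqrt{rs})$. Indeed, $u$ is an open embedding, and the image of the larger ball contains the Euclidean ball of radius $2s$ about $u(x)$.

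\begin{proof}[Proof of Theorem \ref{Obstruction}]
The class $\cA$ is closed under finite covers, so by \cite{Yun} we may assume that $\pi_1(M)=\Z^k$. Write $M_i=(M,g_i)$. By Anderson's bound on short loops \cite{And1}, there is $\rho>0$ such that every nontrivial deck transformation moves every point of $\widetilde M_i$ by at least $\rho$.

Pass to an equivariant limit $(\widetilde M_i,\Z^k)\to(Z,G)$ as in \cite{FY}, so that $M_i\to X=Z/G$. The group $G$ is abelian, and its nontrivial elements also move every point by at least $\rho$. The splitting theorem \cite{CC} and the compactness of $Z/G$ give $Z=\R^l\times Y$ with $Y$ compact.

The deck group contains $k$ independent elements that move the base point by at most $2$. Hence a ball of radius $2kN$ in $\widetilde M_i$, and so also in $Z$, contains $N^k$ points that are $\rho$-separated. This gives $l\ge k$.

By Bieberbach's theorem, a subgroup $\Lambda\cong\Z^l$ of finite index in $G$ acts on $\R^l$ as a lattice of translations. The isometry group of $Y$ is a compact Lie group \cite{CC2}. After passing to a further subgroup of finite index, we may assume that $\Lambda$ acts on $Y$ through a torus. Its action on $Z$ then extends to a continuous isometric action of $\R^l$. Choose $z\in Z$ at which every tangent cone is $\R^n$ \cite{CC1}, and define
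$$\Theta_\infty:T=\R^l/\Lambda\to X,\qquad \Theta_\infty(t)=[t\cdot z].$$

Fix a small $\eta=\eta(n)$ and then $\delta\ll\eta$. Choose $r<\delta\rho/4$ so that there is a $\delta r$-Gromov-Hausdorff approximation $\Psi$ from $B(z,r/\delta)$ to a ball in $\R^n$. The map $x\mapsto\Psi((-t)\cdot x)$ descends to a map $\Psi_t$ on $B(\Theta_\infty(t),r/\delta)$, which depends only on $t\in T$. If $t$ and $t'$ are sufficiently close, then
\begin{equation}\label{charts}
|\Psi_t-\Psi_{t'}|\le2\delta r\quad\text{on }B(\Theta_\infty(t),20r).
\end{equation}
Let $p_t\in M_i$ correspond to $\Theta_\infty(t)$ under a Gromov-Hausdorff approximation, and transfer $\Psi_t$ to $M_i$. For large $i$, by \cite{CC} there are $\eta$-splitting maps $u_t:B(p_t,10r)\to\R^n$ with $|u_t-\Psi_t|\le\eta r$.

By Proposition \ref{Reif}, the manifolds $M_i$ are locally contractible near the points $p_t$, uniformly in $i$ and $t$. Extending over the skeleta of fine triangulations of $T$, we obtain continuous maps $\Theta_i:T\to M_i$ with $\sup_t d(\Theta_i(t),p_t)\to0$.

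Balls of radius $\rho/4$ in $X$ are evenly covered by $Z$. So for large $i$, approximating loops of $M_i$ by loops of $X$ and lifting them defines a homomorphism $\pi_1(M_i)\to G$. Its composition with $(\Theta_i)_*$ is the inclusion of $\Lambda$. Hence $(\Theta_i)_*$ is injective, $l=k$, and the image has finite index.

Fix a large $i$ and put $\Theta=\Theta_i$. Take a finite partition of unity $\chi_a$ on $T$, with $\chi_a$ supported so near a point $t_a$ that \eqref{charts} applies whenever two supports meet. Define
$$\omega_t=\sum_a\chi_a(t)\,(du_{t_a})_{\Theta(t)}:T_{\Theta(t)}M\to\R^n .$$
For fixed $t$, this is the differential of the harmonic map $u=\sum_a\chi_a(t)u_{t_a}$, whose coefficients are constants. On $B(\Theta(t),8r)$, the map $u$ differs by at most $4\eta r$ from any $u_{t_a}$ occurring in the sum. By the Cheng-Yau gradient estimate and the Bochner formula, $u$ is $\delta(n)$-splitting on $B(\Theta(t),2r)$ if $\eta$ is small. Proposition \ref{Reif} shows that $\omega_t$ is invertible. Therefore $\omega$ trivializes $\Theta^*TM$.
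\end{proof}

\section{Attaching Handles to a Convex Boundary}

Throughout, convex means strictly convex, as for the boundary of a Euclidean ball. We write $g_S$ for the unit metric on a sphere, and $\chi$ for a fixed nondecreasing smooth function equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

Consider a metric $ds^2+\sum_i\phi_i(s)^2h_i$ with factors of dimensions $n_i$, and a potential $f(s)$. Then $\Ric_f$ is block diagonal. On $\partial_s$ and on the $i$th factor it is, respectively,
\begin{equation}\label{warp}
f''-\sum_i n_i\frac{\phi_i''}{\phi_i},\qquad
\frac{\Ric_{h_i}}{\phi_i^2}-\frac{\phi_i''}{\phi_i}+\frac{\phi_i'}{\phi_i}\Big(\frac{\phi_i'}{\phi_i}-\sum_l n_l\frac{\phi_l'}{\phi_l}+f'\Big),
\end{equation}
where $\Ric_{h_i}$ is regarded as an endomorphism.

We will need to treat infinitely many manifolds at once. Suppose that they carry reference metrics of uniformly bounded geometry, including at the boundary. A family of functions, metrics or embeddings is \emph{uniform} if it and each of its derivatives are bounded independently of the member of the family. For metrics and embeddings we require the same of the inverses. A \emph{trivial $2$-handle} is one attached along an unknotted circle in a ball of the boundary. In dimension $n\ge5$ there are two types, according to the framing.

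\begin{prop}\label{Handle}{\bf (Handle Attachment)}
Let $n\ge5$, and let $\Sigma$ be a compact union of convex boundary components of $(V^n,g,f)$, with $\Ric_f>0$ near $\Sigma$. Let $V'$ be obtained by attaching disjoint handles along $\Sigma$, which either have a common index $j\ge3$ or are trivial $2$-handles of a common type.

After a change in an arbitrarily thin collar of $\Sigma$, the pair $(g,f)$ extends to $V'$ so that the new boundary is convex, and $\Ric_f>0$ on the collar and on $V'\setminus V$.

Suppose that the data and the attaching maps are uniform, with uniform positive lower bounds for $\Ric_f$ and the second fundamental form. Then the same is true of the extensions.
\end{prop}

We first standardize the geometry near the boundary.

\begin{lem}\label{Collar}
Let $V$ and $\Sigma$ be as above, and let $h$ be any metric on $\Sigma$. Multiply $g$ by a small constant. For every large $A$, we can add a constant to $f$ and replace a thin collar of $\Sigma$ by an infinite one which has $\Ric_f>0$ and ends with
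\begin{equation}\label{end}
g=d\tau^2+e^{2\tau}h,\qquad f=Ae^\tau,\qquad \tau\ge0 .
\end{equation}
For uniform data the scale and $A$ may be chosen independently of the member of the family.
\end{lem}

\begin{proof}
After scaling, write a thin normal collar as $d\tau^2+g_\tau$ for $\tau\in[-2,-2+3a]$, where $3a<1$, $\partial_\tau g_\tau>0$ and $g_\tau<e^{-4}h$. Put $\zeta=\chi((\tau+2-a)/a)$ and
$$\hat g_\tau=(1-\zeta)g_\tau+\zeta e^{2\tau}h,\qquad \hat f=(1-\zeta)f+A\psi(\tau).$$
Here $\psi$ is convex and vanishes near $-2$, satisfies $\psi',\psi''>0$ for $\tau\ge-2+a$, and has $\psi'=e^\tau$ for $\tau\ge-1$. We have
$$\partial_\tau\hat g_\tau=(1-\zeta)\partial_\tau g_\tau+2\zeta e^{2\tau}h+\zeta'(e^{2\tau}h-g_\tau)>0 .$$
So $\Hess\psi=\psi''d\tau^2+\frac12\psi'\partial_\tau\hat g_\tau$ is nonnegative, and has a positive lower bound for $\tau\ge-2+a$. The tensor $\Ric+\Hess((1-\zeta)f)$ is positive for $\tau\le-2+a$ and bounded elsewhere. Hence every large $A$ works. Only the bounds in the definition of uniformity were used.
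\end{proof}

The next lemma reduces the construction of a handle to an inequality on its core. It holds in any dimension.

\begin{lem}\label{Hyp}
For each $c_0\in(1,2]$ there is $s_0>1$ with the following property. Suppose that the end \eqref{end} has $\Ric_f>0$. Suppose also that $\Sigma$ contains $S^{j-1}\times D^d$, where $j\ge2$, $j+d=n$, $D^d$ is the disc of radius $2$, and $h=\eta^2g_S+|dy|^2$ there. Let $(B^j,g_B,F)$ be compact and satisfy the following conditions.
\begin{enumerate}
\item One boundary component has a neighborhood $[s_0,s_0+\epsilon)\times S^{j-1}$ on which $g_B=ds^2+\eta^2e^{2s}g_S$ and $F=Ae^s$.
\item The remaining boundary $\partial'B$ is convex or empty.
\item $F>n$, and $\Ric_B+c\Hess F>n\,g_B$ for all $c\in[1,c_0]$.
\end{enumerate}
Then the end can be replaced, away from $\Sigma\times\{0\}$, by a compact collar with $B\times D^d$ attached along $S^{j-1}\times D^d$, so that $\Ric_f>0$ and the outer boundary is convex.
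\end{lem}

\begin{proof}
Put $t=e^{-\tau}$, $s=-\frac12\log(t^2+|y|^2)$ and $c=e^{\tau-s}$. Use polar coordinates in the half-space of $(t,y)$. The region $\{s\ge0\}$ becomes $\mathbb H^d\times[0,\infty)\times S^{j-1}$, the function $c$ is the hyperbolic cosine of the distance to the origin of $\mathbb H^d$, and
$$g=g_{\mathbb H}+c^2(ds^2+\eta^2e^{2s}g_S),\qquad f=cAe^s .$$
When $d=0$, the space $\mathbb H^d$ is a point and $c=1$. Replace $\{s\ge s_0\}$ by $\mathbb H^d\times B$, with $g=g_{\mathbb H}+c^2g_B$ and $f=cF$.

On $\mathbb H^d$ we have $\Hess c=c\,g_{\mathbb H}$ and $|\nabla c|^2=c^2-1$. Put $\bar g=g_{\mathbb H}+(c^2-1)g_B$. For any function $u$ on $B$, the warped product formulas give
\begin{equation}\label{hypform}
\Ric=-(n-1)\bar g+\Ric_B-d\,g_B,\qquad \Hess(cu)=cu\,\bar g+c\Hess_Bu .
\end{equation}
By (3), it follows that $\Ric_f>0$ on $\{c\le c_0\}\times B$. The same formulas hold for $0\le s\le s_0$.

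We now cut out a convex domain. On $[0,s_0]$ let $u=\exp\int_0^s\mu$, where $\mu$ decreases from $1$ on $[0,1]$ to $0$ near $s_0$, with $\mu'\ge-(c_0^2-1)/2$. This determines how large $s_0$ must be. On this interval,
$$\Hess_Bu\ge-\tfrac12(c_0^2-1)u\,g_B .$$
Put $u_0=u(s_0)$ and $\rho_0=c_0u_0$. On $B$ let $u=u_0$, except in a thin collar of $\partial'B$. There let $u$ be a convex increasing function of the outward normal coordinate, exceeding $\rho_0$ on $\partial'B$. By (2), we can arrange that $du\ne0$ and $\Hess_Bu>0$ wherever $u>u_0$.

Define $\rho=cu$ on the region $\{s\ge0\}$ together with $\mathbb H^d\times B$, and $\rho=e^\tau$ elsewhere. The set $\Omega=\{\rho\le\rho_0\}$ is compact. Over $B$ it lies in $\{c\le c_0\}$, so $\Ric_f>0$ on $\Omega$.

At each point of $\{\rho=\rho_0\}$, one of three cases occurs. Either $\rho=e^\tau$ nearby, and $\Hess\rho=\rho g$; or $u\le u_0$, and $c\ge c_0$; or $u>u_0$, and $\Hess_Bu>0$. In every case $d\rho\neq0$, and $\Hess\rho>0$ by \eqref{hypform}. Thus the outer boundary is convex.

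Finally, the part of $\Omega$ beyond $\{s=1\}$ is $B\times D^d$ with its corner over $\partial'B$ rounded. The rest is a collar of $\Sigma$ of varying height.
\end{proof}

We have no control on the size of $A$. So we need cores $B$ that satisfy the hypotheses of Lemma \ref{Hyp} for all large $A$, with $\eta$ fixed.

Call a compact manifold $B^j$, $j\ge3$, \emph{admissible} if it carries a pair $(g_0,F_0)$ with $\Ric_{F_0}>0$ and the following boundary behavior. One boundary component has a neighborhood isometric to the unit cylinder $[0,\epsilon)\times S^{j-1}$, on which $F_0=F_0(s)$ and $F_0'>0$. The remaining boundary is convex or empty.

\begin{lem}\label{Shrink}
If $B^j$ is admissible and $j\le n$, there are $c_0$ and $\eta$ such that, for every $A\ge8n$, the manifold $B$ carries a pair $(g_B,F)$ satisfying \textup{(1)--(3)} of Lemma \ref{Hyp}.
\end{lem}

\begin{proof}
Choose $c_0\in(1,2]$ so that $\Ric_{g_0}+c\Hess F_0>0$ for $c\in[1,c_0]$. Put $\eta=(20n)^{-1/2}e^{-s_0-1}$. Let $F=Ae^s$ near $s_0$, with $F''\ge4n$ everywhere and $F''=4n$ for $s\ge s_0+1$. Then $F'\ge8n$.

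For large $S$, consider $ds^2+\phi^2g_S$ on $[s_0,S+2]\times S^{j-1}$, where $\phi(s_0)=\eta e^{s_0}$ and
$$\frac{\phi'}{\phi}=\mu=1-\chi(s-s_0)-\zeta(s)\frac{8n}{F'} .$$
Here $\zeta$ takes values in $[0,1]$, is supported in $(s_0+1,S+2)$, equals $1$ on $[s_0+3,S]$, and has $|\zeta'|\le1$. Then
$$|\mu|\le1,\qquad \mu'\le2,\qquad \phi''/\phi\le3,\qquad F'\mu\ge-8n,\qquad \phi^{-2}\ge20n .$$
By \eqref{warp}, the two eigenvalues of $\Ric+c\Hess F$ are at least $4n-3(j-1)$ and $(20n-1)-3-16n$. Both exceed $n$.

On $[s_0+3,S]$ the function $\phi$ is a constant multiple of $(F')^{-2}$. So the metric ends in a cylinder of radius $\epsilon=O(S^{-2})$, where $F'=O(S)$. For large $S$ we have $F'(S+2)<F_0'(0)/\epsilon$, and $\Ric+c\Hess F_0>4n$ on $(B,\epsilon^2g_0)$.

Join the two pieces by a cylinder of radius $\epsilon$, on which $F'$ increases to $F_0'(0)/\epsilon$ with $F''\ge4n$. Continue $F$ over $B$ as $F_0$ plus a constant. This constant tends to infinity with $S$, so $F>n$ everywhere.
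\end{proof}

For $e\in\{0,1\}$, let $B_e$ be $S^3\times[0,1]$ with a $2$-handle attached along an unknot in $S^3\times\{1\}$ with framing $\pm e$.

\begin{lem}\label{Adm}
The discs $D^j$, $j\ge3$, and the manifolds $B_0$ and $B_1$ are admissible. For $B_e$ the distinguished boundary component is $S^3\times\{0\}$.
\end{lem}

\begin{proof}
On $D^j$ take $ds^2+\phi^2g_S$, with $\phi$ concave, equal to $1$ near the boundary, and giving a round cap at the center. The Ricci curvature is positive tangentially and on the cap, and nonnegative radially. Take $F_1(s)$ constant near the center, with $F_1',F_1''>0$ outside the cap. A small positive multiple of $F_1$ is the required potential.

For $B_e$ we apply Lemma \ref{Hyp} with $n=4$, $j=2$ and $c_0=2$. This time we choose $A$ first and $\eta$ afterwards.

\vspace{2mm}
\noindent{\bf Step 1.} \emph{Choice of $A$.} Fix a function $b$ with $b'>0$, $b=\frac1{10}+e^\tau$ for $\tau\le-4$, and $b=e^\tau$ for $\tau\ge-1$. Let $h'$ be any metric on $S^3$ with $\Ric_{h'}>0$. Take $g=d\tau^2+b^2h'$ and $f'=Ab$, with $f=Ae^\tau$ for $\tau\ge-1$. Then $\Hess f=Ab'g$, while \eqref{warp} gives $\Ric\ge-Cb'g$ for an absolute constant $C$. Thus $\Ric_f\ge b'g$ for an absolute $A\ge20$.

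For $\tau_0\ll0$, replace $b$ in the metric by $\frac1{10}+\chi(\tau-\tau_0)e^\tau$ on $\{\tau\le-4\}$, and leave $f$ unchanged. The radial curvature stays positive if the absolute constant $A$ is large. The tangential curvature stays positive if $\tau_0$ is sufficiently negative, because $\Ric_{h'}>0$. Near $\tau_0$ we now have a product metric, with $f'>2$ and $f''>0$.

Suppose that $h'/100$ is joined to the unit round metric by a path $h_t$ of Ricci positive metrics, constant near its ends. We argue as in \cite{RT}. On $[0,N]\times S^3$ take $ds^2+h_{s/N}$, starting at the round metric, with potential $C_1(1+s/N)^2/2$. The radial, mixed and tangential parts of $\Ric_f$ are
$$(C_1+O(1))N^{-2},\qquad O(N^{-1}),\qquad \Ric_{h_{s/N}}+O(C_1N^{-2}).$$
Choose $C_1$ large and then $N$ large. Then $\Ric_f>0$, and the slope of the potential lies in $(0,1)$. Join this piece to the previous one by a product on which $f''>0$. This gives the required cylindrical boundary component, with $A$ independent of $h'$.

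\vspace{2mm}
\noindent{\bf Step 2.} \emph{For small $\eta$, the disc $D^2$ satisfies \textup{(1)--(3)} of Lemma \ref{Hyp}.} For $\lambda\ge1$, let $\phi=\eta e^s$ near $s_0$ and solve
$$\phi''=-\kappa\phi,\qquad \kappa=-1+(\lambda^2+1)\chi\big(10\lambda^2(s-s_0)\big).$$
Put $s_1=s_0+1/(10\lambda^2)$. The equation $\mu'=-\kappa-\mu^2$ for $\mu=\phi'/\phi$ gives $\frac45\le\mu\le1$ on $[s_0,s_1]$. So (3) holds there with $F=Ae^s$.

Beyond $s_1$, the function $\phi$ is a multiple of $\cos(\lambda(s-s_1)-\theta)$ with $0<\theta\le\pi/4$. At its first zero,
$$|\phi'|=\phi(s_1)\sqrt{\lambda^2+\mu(s_1)^2}.$$
Since $1\le\phi(s_1)/(\eta e^{s_0})\le2$, for small $\eta$ we can choose $\lambda$ to make this slope equal to $1$. Moreover $\lambda\to\infty$ as $\eta\to0$. The metric then closes smoothly with a round cap of curvature $\lambda^2$.

On the cap take $F'=Ae^s(1-\chi(\lambda(s-s_1)))$. Then $F$ is constant near the tip, and $|\Hess F|=O(\lambda)$. So (3) holds for small $\eta$. Fix such an $\eta$.

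\vspace{2mm}
\noindent{\bf Step 3.} \emph{Choice of $h'$.} Let the circle act on $S^3\subset\mathbb C^2$ with weights $(1,e)$. The Cheeger deformations $\gamma_t$ of the round metric have positive curvature. Near a free orbit,
$$\gamma_t=\check\gamma+\frac{\ell^2}{1+t\ell^2}\,\vartheta^2,$$
where $\check\gamma$ is the quotient metric, $\vartheta$ is the connection form, and $\ell$ is the length of the action field. As $t\to\infty$, the metrics $h'=\eta^2t\gamma_t$ converge smoothly near this orbit, in an equivariant trivialization, to the flat product $\eta^2g_S+|dy|^2$ on $S^1\times\R^2$. The orbit is unknotted, and nearby orbits link it $\pm e$ times.

For large $t$, an arbitrarily $C^2$-small change of $h'$ on $\{|y|<3\}$ gives a metric $h$ which is the flat product on $\{|y|\le2\}$. Interpolate from $h'$ to $h$ over $-1\le\tau\le0$ in the metric of Step 1. Since $\Ric_f\ge b'g$ before the change, positivity is preserved. For $\tau\ge0$ we now have \eqref{end}, and Lemma \ref{Hyp} attaches the $2$-handle.
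\end{proof}

\begin{proof}[Proof of Proposition \ref{Handle}]
For handles of index $j\ge3$, take $B=D^j$.

For a trivial $2$-handle, take $B=B_e$ and attach $B_e\times D^{n-4}$ along a standard $S^3\times D^{n-4}$ in the given ball of $\Sigma$. The part $S^3\times[0,1]\times D^{n-4}$ is absorbed in a collar, and what remains is a trivial $2$-handle. The two values of $e$ give the two framings, because $\pi_1SO(2)\to\pi_1SO(n-2)$ is onto.

Take $c_0$ and $\eta$ from Lemma \ref{Shrink}. Choose a metric $h$ on $\Sigma$ that equals $\eta^2g_S+|dy|^2$ on every attaching region. Apply Lemma \ref{Collar} with $A\ge8n$. Then apply Lemmas \ref{Shrink} and \ref{Hyp} at all attaching regions simultaneously. Finally undo the scaling of $g$ and the shift of $f$.

For uniform data, $h$ can be chosen uniform, and hence one scale and one value of $A$ serve for the whole family. The construction in Lemma \ref{Hyp} is then identical over every attaching region. Elsewhere it is the collar \eqref{end} of fixed height $\log\rho_0$. So the resulting metrics, potentials and identifications with $V'$ are uniform, as are the positive lower bounds.
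\end{proof}

\section{Handle Decompositions over a Large Torus}

Let $M$ be as in Theorem \ref{Construction}, with $W$ as in the introduction. Put $T_L=\R^k/L\Z^k$ for integers $L\ge3$.

\begin{prop}\label{Blocks}
There are manifolds $W_L$ with $\partial W_L=T_L\times S^{m-1}$ which have the following properties.
\begin{enumerate}
\item $W_L$ is diffeomorphic to $W$, by a map whose restriction to the boundary is a diffeomorphism of tori times the identity of $S^{m-1}$.
\item $W_L$ is built from a collar of its boundary in a number of steps independent of $L$. Each step is an attachment as in Proposition \ref{Handle}, uniform in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. So the projection of a collar of $\partial W$ to $T^k=(\R/\Z)^k$ extends to a map $\Phi=(\Phi_1,\dots,\Phi_k):W\to T^k$.

\vspace{2mm}
\noindent{\bf Step 1.} \emph{After a homotopy fixed near $\partial W$, the lift $\widetilde\Phi:\widetilde W\to\R^k$ is transverse to the unit cubical grid, and the preimage of each closed cube of each dimension is simply connected.}

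We modify the coordinates in turn, using the handle exchanges of Browder and Levine \cite{BL}. Suppose that $(\Phi_1,\dots,\Phi_{j-1})$ is transverse to the cubical stratification of $T^{j-1}$. For a face $\sigma$ of $[0,1]^{j-1}$, let $P_\sigma$ be the pullback of $W$ to $\sigma$. Our inductive hypothesis is that $P_\sigma$ is connected, and that $(\Phi_j,\dots,\Phi_k)$ induces an isomorphism $\pi_1(P_\sigma)\cong\Z^{k-j+1}$. This holds for $j=1$.

Treat the strata in order of increasing dimension. Make $0$ a regular value of $\Phi_j$ on $P=P_\sigma$, and let $V\subset P$ be its zero set. Then $V$ is cooriented and $\dim V\ge m\ge5$. Surgery on $V$ along an embedded disc in the interior of $P$ is realized by a homotopy of $\Phi_j$. That homotopy extends to $W$ without affecting the strata already treated.

First we make $V$ connected. Form the directed graph whose vertices are the components of $P\setminus V$ and whose edges are the components of $V$. If two distinct edges both enter, or both leave, a vertex, then surgery along an arc joins the corresponding components of $V$. When no such pair remains, the graph is a directed path or a directed cycle. The surjection $(\Phi_j)_*:\pi_1(P)\to\Z$ counts edges with sign. So the graph is a cycle of length one, and both $V$ and $P\setminus V$ are connected.

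Next we make $\pi_1(V)\to\pi_1(P)$ injective. Its image is finitely presented, so its kernel is normally generated by finitely many loops. Such a loop bounds an embedded disc in $P$ transverse to $V$. Perform surgery along innermost subdiscs, and finally along the whole disc. Each surgery preserves connectedness and replaces $\pi_1(V)$ by a quotient. After finitely many surgeries the kernel is trivial.

Let $P'$ be $P$ cut along $V$. Now $\pi_1(P)$ is an HNN extension of $\pi_1(P')$, so $\pi_1(P')$ also injects into $\pi_1(P)$. The images of $\pi_1(V)$ and $\pi_1(P')$ lie in $\ker(\Phi_j)_*=\Z^{k-j}$. They equal this group, because both spaces contain a torus $T^{k-j}$ from $\partial W$. This completes the induction.

\vspace{2mm}
\noindent{\bf Step 2.} \emph{Stretching.} Choose compatible product collars of the mutually transverse hypersurfaces $\Phi_j^{-1}(0)$, standard near $\partial W$. Lengthen each collar by $L-1$, and call the result $W_L$. Property (1) is clear.

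Over each unit cube $\sigma\subset T_L$ there is a block $R_\sigma\subset W_L$. It is the product of a cube with one of the finitely many preimages of Step 1. In particular it is simply connected, of dimension $m+\dim\sigma\ge5$.

The boundary $\partial R_\sigma$ is also simply connected. Indeed, it is built from $\sigma\times S^{m-1}$ by adding the blocks $R_{\sigma'}$ over the proper faces of $\sigma$, in order of dimension. Each is attached along $\partial R_{\sigma'}$, which is connected by induction. So van Kampen's theorem applies.

\vspace{2mm}
\noindent{\bf Step 3.} \emph{Handles.} Thicken the cubes of $T_L$ to a handle decomposition of $T_L$. Correspondingly, $W_L$ is built from a collar of its boundary by attaching $R_\sigma\times D^{k-\dim\sigma}$ along $\partial R_\sigma\times D^{k-\dim\sigma}$, in order of increasing $\dim\sigma$. Pieces over cubes of equal dimension are disjoint.

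After its corners are rounded, $R_\sigma$ has a handle decomposition relative to $\partial R_\sigma$ with no handles of index $0$ or $1$ \cite[Theorem 8.1]{Mil}. The $2$-handles come first. They are attached to the simply connected manifold $\partial R_\sigma$ of dimension at least four, so after an isotopy they are trivial and lie in disjoint balls. Multiplying by $D^{k-\dim\sigma}$ preserves indices and triviality.

There are finitely many blocks, and finitely many ways in which adjacent blocks are glued, independently of $L$. Make all choices of collars, roundings and handles once for each local type. Attach the handles in order of $\dim\sigma$, then of the type of $\sigma$, and then of their position in the chosen decomposition. The number of steps is bounded.

Every intermediate manifold, with its attaching maps, is covered with bounded multiplicity by copies of finitely many fixed pieces, with finitely many transition maps. Patching fixed metrics on these pieces gives reference metrics for which all the steps are uniform.
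\end{proof}

Applying Proposition \ref{Handle} at each of these steps gives the following statement.

\begin{prop}\label{Fill}{\bf (Uniform Filling)}
Let $(g,f)$ on $[r_0,\infty)\times\R^k\times S^{m-1}$ be invariant under the translations of $\R^k$, with $\Ric_f>0$ and convex boundary. Fix $r_1>r_0$. There is $C$ such that, for every $L$, the quotient by $L\Z^k$ can be modified on $\{r<r_1\}$ and extended over $W_L$ as follows. On $U_L=W_L\cup\{r\le r_1\}$,
$$\Ric_f\ge C^{-1},\qquad |f|+|\nabla f|+|\Delta f|\le C .$$
Moreover $\vol(U_L)\le CL^k$, and every point of $U_L$ is within distance $C$ of $\{r=r_1\}$.
\end{prop}

The last two bounds hold because each step adds a uniform collar and $O(L^k)$ copies of a fixed compact piece.

\section{Proof of Theorem \ref{Weighted}}

\begin{proof}[Proof of Theorem \ref{Weighted}]
On $\R^m$ put $r=|x|$ and $\beta=r^{-1/2}$. Choose $r_0<1$ with $r_0^{-1/2}<1+\frac1{2m}$. On $E=\{r\ge r_0\}$ take
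$$g_E=e^{2\omega}|dx|^2,\qquad f=m\omega,\qquad \omega=2r^{-1/2}.$$
In terms of Euclidean derivatives, the formula for a conformal change gives
$$\Ric_f=2\Hess\omega-(m+2)\,d\omega\otimes d\omega+(2|d\omega|^2-\Delta\omega)|dx|^2 .$$
The radial and spherical eigenvalues of $r^2\Ric_f$ with respect to $|dx|^2$ are therefore
$$(m+\tfrac12)\beta-m\beta^2\qquad\text{and}\qquad(m-\tfrac92)\beta+2\beta^2 .$$
Hence $\Ric_f\ge\kappa r^{-5/2}g_E$ for some $\kappa>0$. The boundary is convex, since $(re^\omega)'=e^\omega(1-\beta)<0$ at $r_0$.

If $k\ge1$, form $g_E+b^2g_{\R^k}$ with $b^k=1+\epsilon/r$. In the directions of $E$, this changes $\Ric_f$ by $-k\Hess b/b=O(\epsilon r^{-3})$. In the directions of $\R^k$, writing $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$ on $E$, we get
$$\Ric_f=-\frac{\Delta_f(b^k)}{kb^k}=\frac{\epsilon\,e^{-2\omega}(m-3+2\beta)}{kb^kr^3}>0 .$$
So $\Ric_f>0$ for a small fixed $\epsilon>0$. The boundary is still convex, because $b'<0$. If $k=0$, omit $b$ throughout.

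Apply Proposition \ref{Fill} with $r_1=1$, and multiply lengths by $\delta=1/L$. In the coordinate $y=\delta x$, the torus is $T^k=\R^k/\Z^k$, and
$$\omega=2(\delta/|y|)^{1/2},\qquad b^k=1+\epsilon\delta/|y| .$$
Identify $\{|y|<2a\}$ with a flat ball in $Y$, and cut off $\omega$ and $b^k-1$ on $a\le|y|\le2a$. We obtain $(g_\delta,f_\delta)$ on $M_Y$ with $\Ric_{f_\delta}\ge-C\delta^{1/2}$, $|f_\delta|\le C$ and bounded diameter.

These pairs converge smoothly to the product $T^k\times Y$, with zero potential, away from $\{y=0\}$. On $\{|y|\ge\delta\}$, the metric $g_\delta$ lies between the product metric and a fixed multiple of it. The remainder has volume $O(\delta^m)$ and lies within $O(\delta)$ of that region. Hence the weighted volumes converge.

For Gromov-Hausdorff convergence, it remains to exclude shortcuts through $W_L$. Fix a small $d>0$, and let $\gamma$ be a minimizing geodesic whose endpoints lie outside the tube bounded by $\{|y|=d\}$. Suppose that $\gamma$ reaches $\{|y|=\delta\}$. Then it spends time at least $\delta$ in $\{\delta\le|y|\le2\delta\}$, where $\Ric_{f_\delta}\ge C^{-1}\delta^{-2}$.

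Let $\zeta$ vanish near the endpoints of $\gamma$ and equal $1$ at distance at least $d/2$ from them. The second variation formula and integration by parts give
$$C^{-1}\delta^{-1}-C\le\int_\gamma\zeta^2\Ric_{f_\delta}(\gamma',\gamma')\le(n-1)\int_\gamma(\zeta')^2+\int_\gamma(\zeta^2)''f_\delta\le C(d).$$
This is impossible for small $\delta$. So the distance between the endpoints is at least their product distance. It is at most their product distance plus $\pi d+o(1)$, by going around the tube. All other points lie within $Cd$ of the boundary of the tube. Letting $\delta\to0$ and then $d\to0$ proves the convergence.

For the last assertion, take a rotationally symmetric metric on $S^m$ with nonnegative curvature and a flat cap, and rescale.
\end{proof}

\section{Proofs of Theorems \ref{Construction} and \ref{Main}}

For Ricci curvature we replace the potential by a warped sphere $S^q$. This sphere must be small over $W_L$, yet reach a definite size after rescaling. So we need an end on which it opens conically. The geometry along which $W_L$ is attached must be independent of $q$.

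\begin{proof}[Proof of Theorem \ref{Construction}]
Put $A=8n$ and $\alpha=A/q$. For $r\ge0$ define
$$\ell=1+\alpha r,\qquad z=\ell^{-1/\alpha},\qquad b=1+z,$$
and consider
\begin{equation}\label{neck}
g=dr^2+b^2g_{\R^k}+\phi^2g_{S^{m-1}},\qquad \phi=\ell b,\qquad f=-q\log\ell+Az .
\end{equation}
As $q\to\infty$, these converge smoothly on compact sets to a model with $\alpha=0$, in which $\ell=1$, $z=e^{-r}$ and $f=-Ar+Az$.

Put $x=z/b$, so that $0<x\le z\le1$. Direct differentiation gives
$$\ell\frac{b'}b=-x,\qquad \ell\frac{\phi'}\phi=\alpha-x,\qquad \ell^2\frac{b''}b=(1+\alpha)x,\qquad \ell^2\frac{\phi''}\phi=(1-\alpha)x,$$
$$\ell f'=-Ab,\qquad \ell^2\Big(f''-\frac{(f')^2}q\Big)=Az(1-\alpha-\alpha z).$$
By \eqref{warp}, for $\alpha\le1$ the eigenvalues of $\ell^2\Ric^q_f$ in the radial, torus and sphere directions are at least
$$\big(A(1-2\alpha)-2n\big)z,\qquad (A-n)z,\qquad (m-2)\big(\tfrac14-\alpha^2\big)-2A\alpha+(A-n)z .$$
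All three are positive for large $q$. For $\alpha=0$ the same computation gives $\Ric_f>0$, and the boundary $\{r=0\}$ is convex.

Apply Proposition \ref{Fill} to the model with $\alpha=0$, taking $r_1=1$. On $1\le r\le2$, interpolate from this model to \eqref{neck}. The bounds in Proposition \ref{Fill} depend on neither $L$ nor $q$. So for all sufficiently large $q$ we have $\Ric_f^q>0$ everywhere, for every $L$. Fix such a $q$, large enough that also
\begin{equation}\label{qlarge}
(m-2)\alpha^{-2}>m+q .
\end{equation}

Now form $g+w^2g_{S^q}$ with $w=w_0e^{-f/q}$, as in \cite{Lott}. Its Ricci tensor is $\Ric_f^q$ in the base directions, and
$$(q-1)w^{-2}+q^{-1}(\Delta f-|\nabla f|^2)$$
in the directions of $S^q$. On $W_L\cup\{r\le2\}$, the functions $f$, $|\nabla f|$ and $\Delta f$ are bounded independently of $L$. On $\{r\ge2\}$ we have $w\le w_0\ell$ and $\Delta f-|\nabla f|^2=O(\ell^{-2})$. Hence the Ricci curvature is positive for a small $w_0$ independent of $L$.

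Multiply lengths by $\delta=1/L$ and put $t=\delta\ell/\alpha$. Then $z=(\alpha t/\delta)^{-1/\alpha}$ tends smoothly to zero on $1\le t\le2$. There the metrics converge smoothly to
\begin{equation}\label{cone}
g_{T^k}+dt^2+\alpha^2\psi(t)^2\big(g_{S^{m-1}}+w_0^2g_{S^q}\big),\qquad \psi(t)=t .
\end{equation}
Continue $\psi$ as a concave function which is constant for $t\ge3$. The torus and radial Ricci curvatures of \eqref{cone} are then nonnegative. Those in the two sphere directions are at least
$$\psi^{-2}\big((m-2)\alpha^{-2}-(m+q-2)\big),\qquad \psi^{-2}\big((q-1)(\alpha w_0)^{-2}-(m+q-2)\big).$$
These are positive by \eqref{qlarge}, provided $w_0$ is small. Close the cylindrical end with $T^k\times D^m\times S^q$, using a nonnegatively curved cap on $D^m$.

Cut off $z$ on $1\le t\le2$ to join the two pieces. By Proposition \ref{Blocks}(1), the resulting closed manifold is $M\times S^q$. Its Ricci curvature is at least $-o(1)$ as $L\to\infty$. The part $\{t\ge2\}$ is independent of $L$, so the volume is bounded below. Every other point is within a bounded distance of this part, by Proposition \ref{Fill}. After a fixed rescaling we obtain \eqref{class} with zero potential.
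\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (1). Apply Theorem \ref{Obstruction} to $M'\times P$, and project the torus to $M$. Since $P$ is simply connected and stably parallelizable, we obtain (2).

Assume (2). The reduced class of $\Theta^*TM$ in $\widetilde{KO}(T^k)$ has vanishing Pontryagin character, so it is torsion. The torus splits stably as a wedge of spheres. So the $j$th quotient of the skeletal filtration is a sum of copies of $\widetilde{KO}(S^j)$, whose torsion is killed by $2$. The doubling map of $T^k$ acts on this quotient by $2^j$, and hence raises the filtration of every nonzero torsion class. After precomposing $\Theta$ with multiplication by $2^k$, we may assume that $\Theta^*TM$ is stably trivial.

Let $M'$ be the cover corresponding to the image of $\Theta_*$, and lift $\Theta$ to it. Its composition with the classifying map $M'\to T^k$ is a homotopy equivalence, so $n\ge k$. Let $M''=M'\times S^{k+5}$; if $n\ge\max\{2k+1,k+5\}$, we may instead take $M''=M'$.

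By general position, $\Theta$ is homotopic to an embedding in $M''$. Its normal bundle is stably trivial, of rank at least $\max\{k+1,5\}$, and is therefore trivial. Theorem \ref{Construction} gives $M''\times S^q\in\cA$ for all large $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Rank}]
For $k\le2$, any $k$ commuting elements of $\pi_1(M)$ are realized by a map $T^k\to M$. The Pontryagin classes pull back to zero for dimensional reasons.

For $k\ge3$, let $M$ be the boundary of a regular neighborhood of the $2$-skeleton of $T^k$ in a Euclidean space of large dimension. Then $\pi_1(M)=\Z^k$, and the classifying map $M\to T^k$ factors through a $2$-complex. A map $\Theta$ as in Theorem \ref{Main} would give a composition $T^k\to M\to T^k$ of nonzero degree, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Torus}]
Apply Theorem \ref{Weighted} with $k=0$, $M=Q$ and $Y=T^n$.

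A map $\Theta:T^n\to T^n\#Q$ as in Theorem \ref{Main} would have nonzero degree, as one sees by composing with the collapse onto $T^n$. It would then be injective on rational cohomology. For $Q=S^2\times S^{n-2}$ this is impossible, since $b_2(T^n\#Q)>b_2(T^n)$.
\end{proof}

\end{document}
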